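\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf The Krzy\.z problem of arbitrary order\\ over the quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Krzy\.z conjecture, whose proof was announced in 2026, bounds by $2/e$ the Taylor coefficients of positive order of a zero-free holomorphic self-map of the disk. For slice regular self-maps of the quaternionic unit ball, the corresponding problem has been solved in orders one and two. Here we treat all orders. We prove that the bound $2/e$ fails in every order $n\geq2$ and that the best constants converge to their supremum, which lies between $0.7918$ and $0.9317$. When the constant term is small, we find the sharp bound and all extremal functions. When its modulus tends to one, we find the sharp asymptotic gain over the complex case, which depends on the parity of $n$. The exact value of the best constant for $n\geq3$ is left open.
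\end{abstract}


\section{Introduction}\label{sec:introduction}

In~\cite{krzyz}, Krzy\.z conjectured that every holomorphic function $\sum_k a_kz^k$ from the unit disk $\dd$ to $\dd\setminus\{0\}$ has $|a_n|\leq2/e$ for all $n\geq1$. The article~\cite{hsz} laid the foundations of the subject and~\cite{horowitz} gave a bound smaller than $1$ and independent of $n$. For a prescribed constant term, of modulus close enough to $0$ or to $1$, the sharp bounds go back to~\cite{peretz}. The recent preprint~\cite{zhang} proves the conjecture, completing a program started in~\cite{aglermccarthy} and advanced in~\cite{leizhang}.

The same question makes sense for the \emph{slice regular functions} of a quaternionic variable introduced in~\cite{advances}. Let $K_n$ be the supremum of $|a_n|$ over the zero-free slice regular self-maps $\sum_kq^ka_k$ of the quaternionic unit ball and let $B_n(L)$ be the supremum under the constraint $|a_0|=e^{-L}$. Ren and Zhao determined these quantities for $n=1,2$, see~\cite{renzhao} and the account of their earlier work given there. They discovered that $K_1=2/e$, while $K_2=0.7918\ldots>2/e$. Substituting a power of $q$ for $q$ carries their counterexample to the even orders. It gives no information about the odd orders and no upper bound. As far as we know, nothing else has been proven for $n\geq3$.

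In this work we study every order $n\geq2$. We show that the Krzy\.z inequality always fails, while the analog of Horowitz's theorem holds:
\[\frac2e<K_n\leq\sqrt{\frac12+\frac1e}<0.9317\,,\qquad\lim_{n\to\infty}K_n=\sup_nK_n\,.\]
We then determine $B_n(L)$ exactly, along with all extremal functions, for $L\geq18n^9$. At the other end of the range, we prove that
\[B_n(L)=2Le^{-L}\left(1+\frac{\lfloor n/2\rfloor}{n}\,\frac{L^2}{\pi^2}+o(L^2)\right)\quad\text{as }L\to0\,.\]
The sharp complex bound for small $L$ is $2Le^{-L}$ in all orders. Thus, the second term measures the effect of noncommutativity, and it distinguishes the even orders from the odd ones. Our results fall short of computing $K_n$ for $n\geq3$.

We rely on the product representation of~\cite{renzhao}. The link between commutators and areas, which we use in the last section, was found in the same work for $n=2$. The theorem of~\cite{zhang} is used in our proofs only for the upper bound on $K_n$.

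Section~\ref{sec:preliminaries} collects the notations and the known results we need. Section~\ref{sec:paths} expresses the coefficients as iterated integrals along paths of unit quaternions. In Section~\ref{sec:failure} we construct counterexamples of all orders. Section~\ref{sec:uniform} contains the uniform bound and the convergence of the constants $K_n$. Section~\ref{sec:small} solves the extremal problem for small constant terms and Section~\ref{sec:large} treats constant terms of modulus close to $1$.


\section{Preliminaries}\label{sec:preliminaries}

Our general reference is~\cite{librospringer}. We write $\hh$ for the algebra of quaternions, $\bb$ for its open unit ball, $\s$ for the sphere of imaginary units and $\cc_I:=\rr+I\rr$ for $I\in\s$. We set $\langle a,b\rangle:=\re(a\bar b)$ and $[a,b]:=ab-ba$. For imaginary $a,b$, the commutator $[a,b]$ is twice the vector product $a\times b$.

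The slice regular functions on $\bb$ are the sums $h(q)=\sum_{k\geq0}q^ka_k$ of the power series with $a_k\in\hh$ that converge in $\bb$. We identify $h$ with the formal series $\sum_kz^ka_k$ in an indeterminate $z$ that commutes with $\hh$. Products, inverses, exponentials and logarithms are always taken in the algebra of these formal series, whose multiplication is the \emph{regular product}. The \emph{regular conjugate} of $h$ is $h^c:=\sum_kz^k\bar a_k$ and its \emph{symmetrization} is
\begin{equation}\label{eq:symmetrization}
h^s:=hh^c=\sum_{m\geq0}z^m\sum_{k=0}^m\langle a_k,a_{m-k}\rangle\,.
\end{equation}
Since symmetrizations have real coefficients, $(fg)^s=f^sg^s$.

\begin{definition}
We denote by $\Z$ the set of slice regular functions $h:\bb\to\bb\setminus\{0\}$ and, for $L>0$, by $\Z_L$ the subset where $h(0)=e^{-L}$. For $n\geq1$, we set
\[K_n:=\sup_{h\in\Z}|a_n|\,,\qquad B_n(L):=\sup_{h\in\Z_L}|a_n|\,.\]
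\end{definition}

Right multiplication by a unit quaternion preserves $\Z$. Thus, $K_n=\sup_{L>0}B_n(L)$. The next lemma is standard, the statement on zeros coming from~\cite{zeros}. We include its short proof.

\begin{lemma}\label{lem:symmetrization}
If $h\in\Z$, then $\sum_k|a_k|^2\leq1$ and the series $h^s$ defines a holomorphic function $\dd\to\dd\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $z=x+iy\in\dd$, let $A,B\in\hh\simeq\rr^4$ be the real and imaginary parts of the vector $\sum_kz^ka_k\in\cc^4$. Then $h(x+yI)=A+IB$ for all $I\in\s$, whence
\[|A|^2+|B|^2=\tfrac12\left(|h(x+yI)|^2+|h(x-yI)|^2\right)<1\,.\]
Parseval's identity gives the first statement. Moreover, $h^s(z)=|A|^2-|B|^2+2i\langle A,B\rangle$ has modulus at most $|A|^2+|B|^2$. If $h^s(z)$ vanished, then either $A=B=0$, or $I:=-AB^{-1}$ would belong to $\s$. In both cases, $h$ would have a zero in $x+y\s$.
\end{proof}

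We quote the complex result from~\cite{zhang}.

\begin{theorem}[Zhang]\label{thm:zhang}
If $g:\dd\to\dd\setminus\{0\}$ is holomorphic, then its Taylor coefficients of positive order at $0$ have modulus at most $2/e$.
\end{theorem}

For $v\in\hh$ with $|v|\leq1$, we will use the series
\[g_v:=\sum_{k\geq1}z^kv^k\,,\qquad G_v:=1+2g_v=(1+zv)(1-zv)^{-1}\,.\]
The first of the next two statements is established in~\cite[Theorem 2.1 and \S2.3]{renzhao}. The second one is~\cite[Theorem 1.1 and Corollary 1.2]{renzhao}.

\begin{theorem}[Ren--Zhao]\label{thm:products}
Let $L>0$. Every finite product
\begin{equation}\label{eq:product}
\exp(-d_1G_{v_1})\cdots\exp(-d_NG_{v_N})\,,\qquad|v_\ell|=1,\quad d_\ell>0,\quad\sum_\ell d_\ell=L\,,
\end{equation}
belongs to $\Z_L$. Every element of $\Z_L$ is a locally uniform, whence coefficientwise, limit of such products.
\end{theorem}

\begin{theorem}[Ren--Zhao]\label{thm:ordertwo}
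For all $L>0$,
\[B_2(L)=2Le^{-L}\max_{0\leq x\leq\pi}\left(L\,\frac{\sin x}{x}-\cos x\right)\,.\]
Moreover, $K_2=0.79180\ldots$
\end{theorem}

Finally, we recall Hurwitz's form of the isoperimetric inequality, see~\cite{hurwitz} or~\cite[Lemma 3.1]{renzhao}. The symbol $\wedge$ denotes the determinant in an oriented Euclidean plane.

\begin{lemma}\label{lem:hurwitz}
If $Y\in L^2([0,\tau],\rr^2)$ has mean zero, then
\[\left|\iint_{s<t}Y(s)\wedge Y(t)\,ds\,dt\right|\leq\frac{\tau}{2\pi}\int_0^\tau|Y|^2\,.\]
If $Y$ runs once along the unit circle at constant speed, then the double integral equals $\pm\tau^2/(2\pi)$, according to the orientation.
\end{lemma}


\section{Paths and iterated integrals}\label{sec:paths}

This section rewrites the extremal problem in terms of iterated integrals, in the spirit of~\cite{chen}. For the first two coefficients, compare with~\cite[formula (2.2)]{renzhao}.

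\begin{definition}
Fix $L>0$. For each measurable $V:[0,1]\to\overline\bb$, we define the formal series
\[h_V:=e^{-L}\bigg(1+\sum_{m\geq1}(-2L)^m\int_{t_1<\ldots<t_m}g_{V(t_1)}\cdots g_{V(t_m)}\,dt\bigg)\]
and we denote its $n$th coefficient by $a_n(V)$. We call $V$ a \emph{path} if $|V|\equiv1$ and a \emph{step path} if, moreover, it is constant on each of finitely many intervals that partition $[0,1]$.
\end{definition}

Explicitly, for $n\geq1$,
\begin{equation}\label{eq:coefficient}
a_n(V)=e^{-L}\sum_{m=1}^n(-2L)^m\sum_{\substack{k_1+\ldots+k_m=n\\k_1,\ldots,k_m\geq1}}\int_{t_1<\ldots<t_m}V(t_1)^{k_1}\cdots V(t_m)^{k_m}\,dt\,.
\end{equation}
Each integral in this formula is a bounded function of $V$, Lipschitz continuous with respect to the $L^1$ norm.

\begin{proposition}\label{prop:paths}
The number $B_n(L)$ is the supremum of $|a_n(V)|$ over all step paths, as well as over all paths.
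\end{proposition}

\begin{proof}
Suppose $V$ takes the values $v_1,\ldots,v_N$ on consecutive intervals of lengths $d_1/L,\ldots,d_N/L$. If we split each integral according to the number of times that fall in each interval, we find that $h_V$ is the product~\eqref{eq:product}. Theorem~\ref{thm:products} now gives the statement for step paths. These are $L^1$-dense among all paths.
\end{proof}

\begin{example}\label{ex:commutative}
If $V$ takes values in a single plane $\cc_I$, then all factors commute and $e^Lh_V=\exp(-2L\int_0^1g_V)$. In particular, the constant path $v$ gives $h_V=\exp(-LG_v)$ and $a_n(V)=e^{-L}\mathcal{L}_n(2L)v^n$, where
\[\mathcal{L}_n(x):=\sum_{m=1}^n\binom{n-1}{m-1}\frac{(-x)^m}{m!}\]
is the Laguerre polynomial with parameter $-1$.
\end{example}


\section{Failure of the Krzy\.z inequality}\label{sec:failure}

We now construct counterexamples of every order $n\geq2$, by inserting an iterated commutator in the complex extremal function. They exist even under the condition $a_1=\ldots=a_{n-1}=0$, which in the complex case yields $|a_n|\leq2Le^{-L}$ by the Schwarz Lemma.

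\begin{theorem}\label{thm:failure}
For each $n\geq2$, there exists $\gamma_n>0$ with the following property. For every $L>0$, there is $h\in\Z_L$ with $a_1=\ldots=a_{n-1}=0$ and
\[|a_n|=e^{-L}\sqrt{4L^2+\gamma_n^2L^{2n}}\,.\]
In particular, $K_n>2/e$.
\end{theorem}

\begin{proof}
Set $\theta:=\pi/n$ and consider the series with real coefficients
\[P:=1+2\sum_{k\geq1}z^k\cos k\theta\,,\qquad Q:=2\sum_{k\geq1}z^k\sin k\theta\,.\]
For all $u\in\s$ and $d>0$, we have
\begin{equation}\label{eq:factor}
e^{-dP}e^{dQu}=\exp(-dG_v)\,,\qquad v:=\cos\theta-u\sin\theta\,.
\end{equation}
Fix orthogonal $I,J\in\s$ and define
\[\omega_1:=e^{dQI}\,,\qquad\omega_{k+1}:=e^{dQJ}\,\omega_k\,e^{-dQJ}\,\omega_k^{-1}\,.\]
Then $\omega_n$ is a product of $N:=3\cdot2^{n-1}-2$ factors $e^{dQu}$ with $u\in\{\pm I,\pm J\}$. We choose $d:=2L/(nN)$. The identity $fgf^{-1}g^{-1}=1+[f,g]f^{-1}g^{-1}$ shows, by induction, that
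\[\omega_k=1+z^k(2d\sin\theta)^ku_k+O(z^{k+1})\,,\]
where $u_1:=I$ and $u_{k+1}:=[J,u_k]=2J\times u_k$. Each $u_k$ is imaginary, is orthogonal to $J$ and has modulus $2^{k-1}$.

Let $R$ be the set of the $n$th roots of $-1$ in $\cc_I$ and let
\[h:=e^{-\frac{2L}nP}\,\omega_n\prod_{v\in R\setminus\{e^{\pm I\theta}\}}\exp\left(-\tfrac LnG_v\right)\,.\]
By~\eqref{eq:factor}, this is a product of type~\eqref{eq:product}. Thus, $h\in\Z_L$. Since $2P=G_{e^{I\theta}}+G_{e^{-I\theta}}$ and $\frac1n\sum_{v\in R}G_v=(1-z^n)(1+z^n)^{-1}$, we find that
\[h=\exp\left(-L\,\frac{1-z^n}{1+z^n}\right)\omega_n=e^{-L}\Big(1+z^n\big(2L+(2d\sin\theta)^nu_n\big)+O(z^{n+1})\Big)\,.\]
As $u_n$ is imaginary, the first statement holds with $\gamma_n:=\frac12\left(\frac{8\sin\theta}{nN}\right)^n$. The choice $L=1$ gives the second one.
\end{proof}

\begin{example}
For $n=2$, the construction gives $\gamma_2=1/2$. The best possible value is $2/\pi$, see~\cite[formula (1.3)]{renzhao}. The ratio $\pi/4$ is that between the areas of a square and of a disk with the same perimeter.
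\end{example}


\section{Uniform bound and limit}\label{sec:uniform}

In this section we study the sequence $\{K_n\}_n$ as a whole. We first prove that it stays away from $1$, as~\cite{horowitz} did in the complex case.

\begin{theorem}\label{thm:uniform}
For all $n\geq1$, we have $K_n\leq\sqrt{\frac12+\frac1e}$.
\end{theorem}

\begin{proof}
Let $h\in\Z$ and let $s_{2n}$ be the coefficient of $z^{2n}$ in $h^s$. By~\eqref{eq:symmetrization} and Lemma~\ref{lem:symmetrization},
\[s_{2n}=|a_n|^2+2\sum_{k=0}^{n-1}\langle a_k,a_{2n-k}\rangle\geq|a_n|^2-\sum_{k\neq n}|a_k|^2\geq2|a_n|^2-1\,.\]
The same lemma allows us to apply Theorem~\ref{thm:zhang} to $h^s$, whence $s_{2n}\leq2/e$.
\end{proof}

If the bound of~\cite{horowitz} is used instead of Theorem~\ref{thm:zhang}, the previous proof still shows that $\sup_nK_n<1$.

Substituting $q^\ell$ for $q$ shows that $K_{\ell m}\geq K_m$. In the next proof, we approximate this substitution for exponents $\ell$ that are not integers.

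\begin{theorem}\label{thm:limit}
The sequence $\{K_n\}_n$ converges to $K_\infty:=\sup_nK_n$ and
\[0.7918<K_\infty<0.9317\,.\]
\end{theorem}

\begin{proof}
Fix $m\geq1$, a function $h(q)=\sum_jq^ja_j$ in $\Z$ and $r\in(0,1)$. For $n\geq m$, write $\alpha:=n/m=N+\delta$, with $N$ an integer and $0\leq\delta<1$. Let $F$ be the Fej\'er mean of degree $N$ of the function $\theta\mapsto e^{i\delta\theta}$ on $(-\pi,\pi)$. This function has real Fourier coefficients. Thus, the equality $\varphi_n(e^{i\theta})=e^{iN\theta}F(\theta)$ defines a polynomial $\varphi_n$ with real coefficients, whose modulus is at most $1$ in $\dd$, whence in $\bb$. Since $\delta$ takes at most $m$ values, Fej\'er's theorem implies that
\[\epsilon_n:=\frac1{2\pi}\int_{-\pi}^\pi|\varphi_n(e^{i\theta})-e^{i\alpha\theta}|\,d\theta\]
tends to $0$ as $n\to\infty$.

The function $q\mapsto h(r\varphi_n(q))$ belongs to $\Z$ and its $n$th coefficient is $\sum_jr^j\mu_{n,j}a_j$, where
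\[\mu_{n,j}:=\frac1{2\pi}\int_{-\pi}^\pi\varphi_n(e^{i\theta})^je^{-in\theta}\,d\theta\in[-1,1]\,.\]
The number $\mu_{n,j}$ differs by at most $j\epsilon_n$ from the mean value of $e^{i(j-m)\alpha\theta}$ over $(-\pi,\pi)$. This mean value equals $1$ if $j=m$ and has modulus at most $1/(\pi\alpha)$ otherwise. By dominated convergence, the $n$th coefficient tends to $r^ma_m$. As $h$ and $r$ are arbitrary, $\liminf_nK_n\geq K_m$ for all $m$. This proves the convergence. The numerical bounds follow from Theorems~\ref{thm:ordertwo} and~\ref{thm:uniform}.
\end{proof}


\section{Small constant terms}\label{sec:small}

This section computes $B_n(L)$ for large $L$. The complex counterpart is in~\cite{peretz}. For $n=2$, the result holds exactly when $L\geq3$, by~\cite[Theorem 1.1]{renzhao}. We have not tried to optimize our threshold.

\begin{theorem}\label{thm:small}
If $n\geq2$ and $L\geq18n^9$, then
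\[B_n(L)=e^{-L}\,|\mathcal{L}_n(2L)|\,.\]
The extremal functions in $\Z_L$ are precisely the functions $\exp(-LG_v)$ with $|v|=1$.
\end{theorem}

To prove it, we read formula~\eqref{eq:coefficient} in probabilistic terms. Fix a path $V$. For $1\leq m\leq n$, let $t_1<\ldots<t_m$ be the increasing rearrangement of $m$ independent uniform points of $[0,1]$. Independently, let $(k_1,\ldots,k_m)$ be uniformly distributed among the $\binom{n-1}{m-1}$ tuples appearing in~\eqref{eq:coefficient}. Then $X_m:=V(t_1)^{k_1}\cdots V(t_m)^{k_m}$ is a random unit quaternion and
\begin{equation}\label{eq:expectation}
e^La_n(V)=\sum_{m=1}^n(-1)^mc_m\,\ee X_m\,,\qquad c_m:=\binom{n-1}{m-1}\frac{(2L)^m}{m!}\,.
\end{equation}
Let $X'_p$ denote a copy of $X_p$ independent of $X_m$ and set
\[\Delta_{mp}:=\ee|X_m-X'_p|^2\,,\qquad\Omega(V):=\int_0^1\!\!\int_0^1|V(s)-V(t)|^2\,ds\,dt\,.\]

\begin{lemma}\label{lem:variance}
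If $n\geq2$, then $\Delta_{mp}\leq n^4\,\Omega(V)$ for all $m,p$ and $\Delta_{nn}\geq\frac1{11n^3}\,\Omega(V)$.
\end{lemma}

\begin{proof}
Both $X_m$ and $X'_p$ are products of $n$ unit quaternions. Replacing one factor at a time, we see that $|X_m-X'_p|\leq n\max|V(t)-V(t')|$, where $t$ ranges over the $m$ random points that define $X_m$ and $t'$ over the $p$ points that define $X'_p$. The square of the maximum does not exceed the sum of the $mp$ squares, whose expectation is $mp\,\Omega(V)$. This proves the first inequality.

Now let $s,s_2,\ldots,s_n$ be the independent points that define $X_n$, before rearrangement. Let $\widetilde X_n$ be obtained by replacing $s$ with a new independent point $t$. Then $\ee|X_n-\widetilde X_n|^2$ is twice the expected conditional variance of $X_n$ given $s_2,\ldots,s_n$. It cannot exceed $\Delta_{nn}$, which is twice the variance of $X_n$. If none of $s_2,\ldots,s_n$ lies between $s$ and $t$, then the two products differ in one factor only and $|X_n-\widetilde X_n|=|V(s)-V(t)|$. Therefore,
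\[\Delta_{nn}\geq\int_0^1\!\!\int_0^1(1-|s-t|)^{n-1}\,|V(s)-V(t)|^2\,ds\,dt\,.\]
Divide $[0,1]$ into $2n$ consecutive intervals $T_1,\ldots,T_{2n}$ of equal length. Let $\delta_{ij}$ be the mean value of $|V(s)-V(t)|^2$ over $T_i\times T_j$ and let $S:=\sum_i\delta_{i,i+1}$. On a pair of adjacent intervals, the weight in the last integral is at least $(1-\frac1n)^{n-1}\geq\frac1e$. Thus, $\Delta_{nn}\geq\frac{2S}{e(2n)^2}$. On the other hand, any $T_i$ and $T_j$ with $i\neq j$ are joined by a chain of adjacent intervals, so that $\delta_{ij}\leq2nS$ by the triangle and Cauchy--Schwarz inequalities. Passing through one neighbor of $T_i$, we also get $\delta_{ii}\leq4S\leq2nS$. As $\Omega(V)$ is the average of the $\delta_{ij}$, it follows that
\[\Omega(V)\leq2nS\leq4en^3\Delta_{nn}\leq11n^3\Delta_{nn}\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Because $\langle\ee X_m,\ee X_p\rangle=1-\frac12\Delta_{mp}$, formula~\eqref{eq:expectation} gives
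\[e^{2L}|a_n(V)|^2=\mathcal{L}_n(2L)^2-\frac12\sum_{m,p}(-1)^{m+p}c_mc_p\Delta_{mp}\,.\]
For $2\leq m\leq n$,
\[\frac{c_{m-1}}{c_m}=\frac{m(m-1)}{2L(n-m+1)}\leq\rho:=\frac1{36n^7}\,.\]
Hence,
\[\sum_{(m,p)\neq(n,n)}c_mc_p\leq c_n^2\left((1-\rho)^{-2}-1\right)\leq3\rho\,c_n^2=\frac{c_n^2}{12n^7}\,.\]
Since $\frac1{11}-\frac1{12}=\frac1{132}$, Lemma~\ref{lem:variance} yields
\begin{equation}\label{eq:stability}
e^{2L}|a_n(V)|^2\leq\mathcal{L}_n(2L)^2-\frac{c_n^2}{264\,n^3}\,\Omega(V)\,.
\end{equation}
By Proposition~\ref{prop:paths} and Example~\ref{ex:commutative}, $B_n(L)$ has the stated value and each $\exp(-LG_v)$ is extremal.

Conversely, let $h\in\Z_L$ be extremal and let $V_\ell$ be step paths such that $h_{V_\ell}\to h$. By~\eqref{eq:stability}, $\Omega(V_\ell)\to0$. Now, $\Omega(V_\ell)$ is twice the squared $L^2$ distance between $V_\ell$ and its mean value. Thus, a subsequence of $\{V_\ell\}_\ell$ converges in $L^2$ to a constant path $v$. It follows that $h=\exp(-LG_v)$.
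\end{proof}


\section{Constant terms close to the unit sphere}\label{sec:large}

In this last section, we determine how much $B_n(L)$ exceeds the complex bound $2Le^{-L}$ when $L$ is small. The case $n=2$ can be read from Theorem~\ref{thm:ordertwo}.

\begin{theorem}\label{thm:large}
For each $n\geq2$,
\[\lim_{L\to0}\frac1{L^2}\left(\frac{B_n(L)}{2Le^{-L}}-1\right)=\frac{\nu_n}{2\pi^2}\,,\qquad\nu_n:=\begin{cases}1&\text{if $n$ is even,}\\1-\frac1n&\text{if $n$ is odd.}\end{cases}\]
\end{theorem}

Throughout the section, $n$ is fixed and $0<L\leq1$. The constants implied by the symbol $O$, as well as those denoted by $C$, depend only on $n$. We define quaternions $\beta_k,\lambda_k$, depending on $V$ and $L$, by
\[e^Lh_V=1-2L\sum_{k\geq1}z^k\beta_k=\exp\bigg(-2L\sum_{k\geq1}z^k\lambda_k\bigg)\,.\]
Thus, $B_n(L)/(2Le^{-L})$ is the supremum of $|\beta_n|$ over all paths. The next lemma records the first terms of the Magnus expansion~\cite{magnus}.

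\begin{lemma}\label{lem:magnus}
Let $V$ be a path and let $1\leq k\leq n$. Then $\lambda_k=M_k-L\,\Gamma_k+L^2R_k$, where
\[M_k:=\int_0^1V^k\,,\qquad\Gamma_k:=\sum_{j=1}^{k-1}\iint_{s<t}[V(s)^j,V(t)^{k-j}]\,ds\,dt\,,\]
the quaternion $R_k$ is imaginary and $|R_k|\leq C\int_0^1\operatorname{dist}(V,\cc_I)$ for all $I\in\s$.
\end{lemma}

\begin{proof}
Write $e^Lh_V=1+\sum_m(-2L)^mS_m$. Its formal logarithm begins with $-2LS_1+4L^2(S_2-\frac12S_1^2)$, where
\[S_1=\int_0^1g_V\,,\qquad S_2-\frac12S_1^2=\frac12\iint_{s<t}[g_{V(s)},g_{V(t)}]\,ds\,dt\,.\]
This gives the expansion of $\lambda_k$, with $R_k$ a fixed noncommutative polynomial in $L$ and in integrals such as those in~\eqref{eq:coefficient}. Hence, $R_k$ is Lipschitz continuous with respect to the $L^1$ norm on maps $V:[0,1]\to\overline\bb$, uniformly in $L\leq1$. By Example~\ref{ex:commutative}, it vanishes if we replace $V$ by its orthogonal projection onto $\cc_I$. The estimate follows.

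If $f$ is a series without constant term, then $f+f^c$ has real coefficients, so that $f$ commutes with $f^c$ and $(\exp f)^s=\exp(f+f^c)$. For a step path, we can apply this equality both to $e^Lh_V$ and to each of its factors. Since symmetrization is multiplicative, we find that $\re\lambda_k=\re M_k$. By density, the same is true for all paths. As $\Gamma_k$ is imaginary, so is $R_k$.
\end{proof}

We now estimate the component of $\beta_n$ along a unit quaternion $\xi$. Write the imaginary part of $\xi$ as $\sigma I$, with $\sigma\in[0,1]$ and $I\in\s$, and write
\[V=\cos\theta+J\sin\theta\,,\qquad\theta(t)\in[0,\pi],\quad J(t)\in\s\,,\]
with $J(t):=I$ whenever $V(t)=\pm1$. Let $Y(t)$ be the component of $J(t)$ orthogonal to $I$. It lies in a plane, which we orient by $Y\wedge Y':=\langle Y\times Y',I\rangle$. We set
\[D:=\int_0^1|V^n-\xi|^2\,,\qquad E:=\int_0^1|Y|^2\,,\qquad\Lambda:=\bigg(\sum_{j=1}^{n-1}|\lambda_j|^2\bigg)^{1/2}\,,\]
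as well as
\[\kappa(\phi,\psi):=\sum_{j=1}^{n-1}\sin j\phi\,\sin(n-j)\psi\,,\qquad A:=-2\iint_{s<t}\kappa(\theta(s),\theta(t))\,Y(s)\wedge Y(t)\,ds\,dt\,.\]

\begin{proposition}\label{prop:expansion}
For every path $V$ and every unit quaternion $\xi$, we have $D\geq\sigma^2E$, $|A|\leq nE$ and
\begin{equation}\label{eq:expansion}
\langle\beta_n,\xi\rangle=1-\frac D2-L\Lambda^2+L\sigma A+O\left(L\Lambda(\sqrt D+L)+L^2\sqrt D\right)\,.
\end{equation}
\end{proposition}

\begin{proof}
The quaternion $V(t)^n$ belongs to $\cc_{J(t)}$, whose distance from $\xi$ is $\sigma|Y(t)|$. This proves the first inequality. The second one holds because $|A|\leq n(\int|Y|)^2$.

By Lemma~\ref{lem:magnus}, $\lambda_1,\ldots,\lambda_n$ are $O(1)$. Expanding the exponential, we get
\[\beta_n=\lambda_n-L\sum_{j=1}^{n-1}\lambda_j\lambda_{n-j}+O(L^2\Lambda)\,.\]
From $V^{n-j}=\overline V^jV^n$, we derive that $M_{n-j}=\overline M_j\xi+O(\sqrt D)$. Thus, $\lambda_{n-j}=\bar\lambda_j\xi+O(\sqrt D+L)$ and
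\[\sum_{j=1}^{n-1}\langle\lambda_j\lambda_{n-j},\xi\rangle=\Lambda^2+O\left(\Lambda(\sqrt D+L)\right)\,.\]
It remains to consider the three terms of $\lambda_n$. First, $\langle M_n,\xi\rangle=1-D/2$. Second,
\[[V(s)^j,V(t)^{n-j}]=2\sin j\theta(s)\,\sin(n-j)\theta(t)\;J(s)\times J(t)\,,\]
whence $\langle\Gamma_n,\xi\rangle=-\sigma A$. Third, $R_n$ is imaginary and $\operatorname{dist}(V,\cc_I)\leq|Y|$, whence $|\langle R_n,\xi\rangle|\leq C\sigma\sqrt E\leq C\sqrt D$.
\end{proof}

The parity of $n$ will enter through the next remark.

\begin{remark}\label{rmk:roots}
For $\varepsilon=\pm1$, let $\Theta:=\{\phi\in[0,\pi]:e^{in\phi}=\varepsilon\}$ and $\Theta':=\Theta\cap(0,\pi)$. The set $\Theta'$ has at most $\lfloor n/2\rfloor=n\nu_n/2$ elements, with equality if $\varepsilon=-1$. If $\phi\in\Theta'$ and $\psi\in\Theta$, then $\phi\pm\psi$ are multiples of $2\pi/n$ and $0<\phi+\psi<2\pi$. Therefore,
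\begin{gather*}
\sum_{j=0}^{n-1}\cos j\phi\cos j\psi=\sum_{j=0}^{n-1}\sin j\phi\sin j\psi=\begin{cases}n/2&\text{if }\phi=\psi,\\0&\text{otherwise,}\end{cases}\\
\sum_{j=0}^{n-1}\cos j\phi\sin j\psi=\sum_{j=0}^{n-1}\sin j\phi\cos j\psi=0\,.
\end{gather*}
Moreover, $\sin(n-j)\psi=-\varepsilon\sin j\psi$. Hence, on $\Theta\times\Theta$, the kernel $\kappa(\phi,\psi)$ equals $-\varepsilon n/2$ if $\phi=\psi\in\Theta'$ and it vanishes otherwise.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We begin with the lower bound. Fix $I\in\s$ and set
\[\sigma:=L/\pi\,,\qquad\xi:=-\sqrt{1-\sigma^2}+\sigma I\,,\qquad\varepsilon:=-1\,.\]
Assign to the elements $\phi\in\Theta'$ consecutive intervals of length $2/n$, starting from $0$. On the interval of $\phi$, let $V(t):=\cos\phi+J(t)\sin\phi$, where $J(t)$ runs once along the circle $\s\cap I^\perp$, at constant speed and with negative orientation. If $n$ is odd, an interval of length $1/n$ is left. There, we let $V$ be the $n$th root of $\xi$ in $\cc_I$ that is closest to $-1$, so that $V=-1+O(L)$ and $Y=0$.

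For this path, $D=\nu_n|1+\xi|^2=\nu_n\sigma^2+O(L^4)$. For $1\leq j<n$, the $j$th powers of the complex $n$th roots of $-1$ add up to zero. Thus, $M_j=O(L)$ and $\Lambda=O(L)$. By Remark~\ref{rmk:roots} and Lemma~\ref{lem:hurwitz},
\[A=n\left\lfloor\frac n2\right\rfloor\frac{(2/n)^2}{2\pi}=\frac{\nu_n}\pi\,.\]
Formula~\eqref{eq:expansion} now gives
\[|\beta_n|\geq\langle\beta_n,\xi\rangle=1+\frac{\nu_n}{2\pi^2}L^2+O(L^3)\,,\]
which is the desired lower bound.

Let us turn to the upper bound. Suppose that $c>0$ and that, along a sequence of values $L\to0$, there are step paths $V$ with $|\beta_n|\geq1+cL^2$. We must show that $c\leq\nu_n/(2\pi^2)$. From now on, all limits are taken along this sequence.

We apply Proposition~\ref{prop:expansion} with $\xi:=\beta_n/|\beta_n|$. The error term in~\eqref{eq:expansion} is at most $\frac12L\Lambda^2+CL(D+L^2)$, whence
\begin{equation}\label{eq:key}
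cL^2+\left(\tfrac12-CL\right)D+\tfrac12L\Lambda^2\leq L\sigma A+CL^3\,.
\end{equation}
Since $E\leq1$, we have $\sigma|A|\leq n\sigma E\leq n\sqrt D$. Inequality~\eqref{eq:key} therefore implies that $D=O(L^2)$ and then that $\Lambda^2=O(L)$. For small $L$, it also implies the strict inequality in the chain $\frac14\sigma^2E\leq\frac14D<nL\sigma E$. We conclude that
\begin{equation}\label{eq:orders}
D=O(L^2)\,,\qquad\sigma<4nL\,,\qquad M_j\to0\ \text{ for }1\leq j<n\,.
\end{equation}

After passing to a subsequence, $\xi$ converges to some $\varepsilon\in\{1,-1\}$. Then
\[\int_0^1|e^{in\theta}-\varepsilon|^2=\int_0^1|V^n-\varepsilon|^2\to0\,,\]
whence $\int_0^1\operatorname{dist}(\theta,\Theta)\to0$. Partition $[0,1]$ into sets $T_\psi$, with $\psi\in\Theta$, so that $\psi$ is a point of $\Theta$ nearest to $\theta(t)$ for all $t\in T_\psi$. As $V$ is a step path, we can take each $T_\psi$ to be a finite union of intervals. If we set $M_0:=1$, then, for $0\leq j<n$,
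\[M_j=\sum_{\psi\in\Theta}\bigg(|T_\psi|\cos j\psi+\sin j\psi\int_{T_\psi}J\bigg)+o(1)\,.\]
Given $\phi\in\Theta'$, we multiply this equality by $\cos j\phi$, or by $\sin j\phi$, and sum over $j$. By Remark~\ref{rmk:roots} and by~\eqref{eq:orders},
\[|T_\phi|\to\frac2n\,,\qquad\int_{T_\phi}J\to0\,.\]
In particular, the mean value of $Y$ over $T_\phi$ tends to $0$. Let us juxtapose the intervals of $T_\phi$, keeping their order, and apply Lemma~\ref{lem:hurwitz} to the difference between $Y$ and this mean value. Since $|Y|\leq1$, we obtain
\[\bigg|\iint_{s<t,\ s,t\in T_\phi}Y(s)\wedge Y(t)\,ds\,dt\bigg|\leq\frac1{\pi n}\int_{T_\phi}|Y|^2+o(1)\,.\]
In the definition of $A$, replacing $\theta$ by $\psi$ on each $T_\psi$ produces an error $o(1)$. By Remark~\ref{rmk:roots}, only the last integrals survive, each with coefficient $\varepsilon n$. Thus,
\[|A|\leq\frac{E'}\pi+o(1)\,,\qquad E':=\sum_{\phi\in\Theta'}\int_{T_\phi}|Y|^2\leq\nu_n+o(1)\,.\]
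We insert this estimate and the inequality $D\geq\sigma^2E'$ in~\eqref{eq:key}. In view of~\eqref{eq:orders}, we get
\[cL^2\leq E'\left(\frac{L\sigma}\pi-\frac{\sigma^2}2\right)+o(L^2)\leq\frac{\nu_n}{2\pi^2}L^2+o(L^2)\,.\]
Therefore, $c\leq\nu_n/(2\pi^2)$.
\end{proof}

We conclude by comparing the higher orders with the second one.

\begin{corollary}\label{cor:parity}
If $n\geq3$ is odd, then $2Le^{-L}<B_n(L)<B_2(L)$ for all sufficiently small $L>0$. If $n$ is even, then $0\leq B_n(L)-B_2(L)=o(L^3)$ as $L\to0$.
\end{corollary}

\begin{proof}
For even $n$, substituting $q^{n/2}$ for $q$ shows that $B_n(L)\geq B_2(L)$. The remaining assertions follow from Theorem~\ref{thm:large}.
\end{proof}

Corollary~\ref{cor:parity} raises the question whether $K_n=K_2$ for all even $n$. By Theorem~\ref{thm:limit}, this is equivalent to the equality $K_\infty=K_2$. We do not know the answer.


\end{document}
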